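\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}

\newcounter{statements}
\numberwithin{statements}{section}
\newtheorem{thm}[statements]{Theorem}
\newtheorem{prop}[statements]{Proposition}
\newtheorem{lem}[statements]{Lemma}
\newtheorem{conj}[statements]{Conjecture}
\newtheorem{defn}[statements]{Definition}
\newtheorem{obs}[statements]{Observation}
\newtheorem{prob}[statements]{Problem}
\newtheorem{rem}[statements]{Remark}

\newcommand{\Fs}{\mathcal{F}^{cs}}
\newcommand{\Fu}{\mathcal{F}^{cu}}
\newcommand{\R}{\mathbb{R}}

\title{Complete invariant manifolds and ergodicity of dominated systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a dominated splitting defined on the whole manifold and tangent to a pair of invariant foliations. For every hyperbolic ergodic measure whose index is that of the splitting, we show that either almost all stable manifolds or almost all unstable manifolds are entire leaves. Nothing is assumed about volume growth or dimension, and neither bundle needs to be uniformly hyperbolic. It follows that the ergodic components of a dynamically coherent non-uniformly Anosov diffeomorphism are open modulo zero, so that transitivity implies ergodicity. This proves a conjecture of Tahzibi for dynamically coherent systems.
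\end{abstract}

\section{Introduction}

Hopf's argument proves ergodicity by joining typical points along stable and unstable manifolds, and it works when these are large enough to meet. If the Lyapunov exponents are merely non-zero, Pesin's theory \cite{P76,P77} provides the manifolds without controlling their size. The argument then yields countably many ergodic components, which are measurable sets of unknown shape. To pass from transitivity to ergodicity, one wants them to be open up to measure zero.

A natural class in which to expect this is that of \emph{non-uniformly Anosov} diffeomorphisms. These preserve volume and have a dominated splitting $TM=E^{cs}\oplus E^{cu}$ such that, almost everywhere, the exponents are negative along $E^{cs}$ and positive along $E^{cu}$. The class contains Tahzibi's stably ergodic examples with no uniformly hyperbolic subbundle \cite{T}, and an open and dense subset of all stably ergodic diffeomorphisms \cite{BFP}. The same structure is $C^1$-generic among conservative diffeomorphisms of positive entropy \cite{ACW1}. Non-uniformly Anosov diffeomorphisms need not be ergodic \cite{DHP}, but the following is recorded in \cite[Section 2.1]{A}.

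\begin{conj}[Tahzibi]\label{conj}
A transitive non-uniformly Anosov diffeomorphism is ergodic.
\end{conj}

The known ergodicity criteria obtain large manifolds from some additional mechanism. Burns, Dolgopyat and Pesin \cite{BDP} use a uniformly hyperbolic bundle. Blenders are used in \cite{HHTU,ACW2}, and families of trapped plaques in \cite{O}. Andersson \cite{A} uses \emph{inflatability}, the condition that the average growth of volume along $E^{cu}$ exceed the maximal growth of volume in one dimension less. He proves the conjecture when $E^{cu}$ is inflatable and plaque uniquely integrable, and he asks what makes typical invariant manifolds grow.

A given family of manifolds may fail to grow. In the example of \cite{DHP}, the manifolds of one family end at invariant tori. We therefore ask a different question.

\begin{prob}
Can the stable and the unstable manifolds of a dominated system both fail to be complete?
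\end{prob}

The answer is no whenever the two bundles are tangent to invariant foliations. Domination says that a vector in $E^{cu}$ gains on a vector in $E^{cs}$ based at the same point. The same is true of two short displacements along the foliations, as long as they stay short. But a curve leading to the edge of a global stable or unstable manifold does not stay short. Between two moments at which it is under control, it may be stretched across the whole of $M$. Our starting point is the following.

\begin{obs}
What happens between these two moments is irrelevant. Measure lengths only up to a fixed small scale. If a $cs$-displacement is much shorter than a $cu$-displacement at one time, then it cannot be much longer at a later time, however long either has been in the meantime.
\end{obs}

The reason is that the two displacements span a surface which can be confined to a small box at both moments. An area count on this surface uses domination only pointwise. Since the surface may go anywhere at intermediate times, it is essential that the splitting be defined on all of $M$.

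\subsection*{We prove, for dynamically coherent dominated splittings:}

\begin{itemize}
\item For every hyperbolic ergodic measure with the index of the splitting, almost all stable manifolds or almost all unstable manifolds are entire leaves. This holds for $C^1$ diffeomorphisms, conservative or not.
\item Each SRB measure of that index has an open set of full measure which is null for all the others.
\item The ergodic components of a non-uniformly Anosov diffeomorphism are open modulo zero, and Conjecture \ref{conj} holds.
\item A non-uniformly Anosov diffeomorphism is Bernoulli if each of the two foliations has a dense leaf.
\end{itemize}

Without foliations we prove less, namely that the manifolds of one family are almost everywhere at least as large as those of the other (Theorem \ref{general}). This does not settle Conjecture \ref{conj} for incoherent splittings. Nor do we obtain \emph{stable} ergodicity, because a perturbation may create zero exponents. Compared with \cite{A}, we dispense with inflatability and with uniqueness of integral manifolds, but we integrate both bundles instead of one.

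Several ideas are borrowed. Complete leaves have been known to give open ergodic components since Pesin \cite{P77}; what is new is that they always exist. Buzzi and Fisher \cite{BF} play recurrence against the monotonicity of the ratio of two displacements, for pairs of orbits that remain close at all times. The mixed coordinates of Section \ref{geometric} are Shilnikov's cross form, also used by Palis and Yoccoz \cite{PY}, and the area count is a variant of the classical length--area method.

\section{Precise statement of results}

Let $M$ be a closed connected Riemannian manifold with normalised volume $m$. Throughout, $f$ is a $C^1$ diffeomorphism of $M$ with a \emph{dominated splitting} $TM=E^{cs}\oplus E^{cu}$. This means that the two bundles are non-trivial, continuous and invariant, and that for some $C>0$ and $0<\tau<1$,
\begin{equation}\label{dom}
\|Df^n|E^{cs}_x\|\cdot\|(Df^n|E^{cu}_x)^{-1}\|\le C\tau^n\qquad\text{for all }x\in M,\ n\ge0 .
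\end{equation}
We also write $cs$ and $cu$ for the dimensions of the bundles. We do not assume that $f$ preserves $m$ unless we say so.

\begin{defn}
The splitting, or $f$, is \emph{dynamically coherent} if there are $f$-invariant continuous foliations $\Fs$ and $\Fu$ whose leaves are $C^1$ and tangent to $E^{cs}$ and $E^{cu}$.
\end{defn}

This holds if both bundles are plaque uniquely integrable in the sense of \cite{A}. It also holds for the deformations of Bonatti--Viana type studied in \cite{BF}, which need not be partially hyperbolic. It can fail, even for conservative systems \cite{BGHP}.

We denote by $d^s$ and $d^u$ the distances inside the leaves, and by $D^s(x,r)$ and $D^u(x,r)$ the corresponding closed balls. Leaves are complete, so these balls are compact and any two points of a leaf are joined by a shortest path.

For an ergodic measure $\mu$, let $\lambda^{cs}(\mu)$ be the largest Lyapunov exponent along $E^{cs}$ and $\lambda^{cu}(\mu)$ the smallest one along $E^{cu}$. We use the same notation at Lyapunov regular points. By (\ref{dom}) we have $\lambda^{cs}<\lambda^{cu}$.

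\begin{defn}
An ergodic measure $\mu$ is \emph{compatible} if $\lambda^{cs}(\mu)<0<\lambda^{cu}(\mu)$. We call $f$ \emph{non-uniformly Anosov} if it is $C^2$, preserves $m$, and satisfies $\lambda^{cs}(x)<0<\lambda^{cu}(x)$ for $m$-almost every $x$.
\end{defn}

Let
\[
W^s(x)=\Big\{y\in M:\ \limsup_{n\to\infty}\frac1n\log d(f^nx,f^ny)<0\Big\},
\]
and let $W^u(x)$ be the corresponding set for $f^{-1}$. When $f$ is $C^2$, these are Pesin's global stable and unstable manifolds. At almost every point of any invariant measure they are connected, injectively immersed submanifolds \cite{P76,PS}. For a compatible measure they are tangent to $E^{cs}$ and $E^{cu}$.

\begin{thm}[Main technical result]\label{main}
Let $f$ be dynamically coherent and let $\mu$ be an ergodic measure. Suppose that $\mu$ is compatible, or that $f$ is $C^2$ and $\lambda^{cs}(\mu)\,\lambda^{cu}(\mu)\neq0$. Then at least one of the following holds:
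\begin{enumerate}
\item $\Fs(x)\subset W^s(x)$ for $\mu$-almost every $x$;
\item $\Fu(x)\subset W^u(x)$ for $\mu$-almost every $x$.
\end{enumerate}
The convergence is exponential, uniformly on compact subsets of the leaf.
\end{thm}

\begin{rem}\label{equality}
If $f$ is $C^2$ and $\mu$ is compatible, the inclusion is an equality. Indeed, the leaf is then a complete submanifold of a connected manifold of the same dimension. The theorem applies in particular to each hyperbolic periodic point of stable dimension $cs$: its stable manifold or its unstable manifold is a whole leaf.
\end{rem}

The theorem rests on the following precise form of the observation in the introduction.

\begin{prop}[Auxiliary result]\label{nonlinear}
Let $f$ be dynamically coherent. There are $\rho>0$ and $K\geq1$ with the following property. If $w\in M$, $w^s\in\Fs(w)$ and $w^u\in\Fu(w)$ satisfy
\[
K\,d^s(w,w^s)\le\min\{\rho,\ d^u(w,w^u)\},
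\]
then, for every $n\ge0$,
\[
\min\{\rho,\ d^s(f^nw,f^nw^s)\}\le K\,d^u(f^nw,f^nw^u).
\]
\end{prop}

Theorem \ref{main} is proved in Section \ref{proofmain} and Proposition \ref{nonlinear} in Section \ref{proofaux}. We first draw the consequences.

\subsection{SRB measures}

Let $f$ be $C^2$. By an SRB measure we mean an ergodic measure whose conditional measures on unstable manifolds are absolutely continuous. The \emph{basin} of $\mu$ is the set of points whose forward averages converge to $\mu$. It is a union of stable manifolds, and distinct measures have disjoint basins. We use two classical facts about compatible measures.

\begin{itemize}
\item[(A)] If $\mu$ is SRB and $\mu(X)=1$, then $X$ has full volume in $W^u(x)$ for $\mu$-almost every $x$. This follows from the positivity of the conditional densities \cite[Corollary 6.1.4]{LY}.
\item[(B)] Holonomy along the stable manifolds of Lyapunov regular points, between two transversals contained in unstable manifolds, takes sets of positive volume to sets of positive volume \cite{P76,PS}.
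\end{itemize}

\begin{thm}\label{srb}
Let $f$ be $C^2$ and dynamically coherent.
\begin{enumerate}
\item For each compatible SRB measure $\mu$ there is an open invariant set $G$ such that $\mu(G)=1$ and $\nu(G)=0$ for every other compatible SRB measure $\nu$.
\item If both foliations are minimal, there is at most one compatible SRB measure.
\end{enumerate}
\end{thm}

\begin{proof}
By (A) there is an unstable manifold, contained in the support of $\mu$, almost every point $z$ of which is regular and lies in the basin of $\mu$. By Lemma \ref{leafwise} below, we may also require that $W^s(z)$ contain a neighbourhood of $z$ in $\Fs(z)$. So for some small $\epsilon>0$, the set $Z$ of those $z$ with $D^s(z,\epsilon)\subset W^s(z)$ has positive volume in this manifold.

Let $x$ be a density point of $Z$, and let $D$ be a small open disk around $x$ in the unstable manifold. Choose a ball $B\subset M$ around $x$ so small that, for every $y\in B$, the plaque $D^s(y,\epsilon)$ meets $D$ and the plaque $D^u(y,\epsilon)$ meets $D^s(z,\epsilon)$ for all $z\in D\cap B$. Note that $\mu(B)>0$.

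Let $\nu$ be a compatible SRB measure. By Theorem \ref{main}, the stable or the unstable manifolds of $\nu$-almost all points are leaves. We claim that $\nu=\mu$ if these leaves meet $B$ for a set of points of positive $\nu$-measure.

Suppose first that they are the unstable manifolds. Then for some $\nu$-typical $y$, the manifold $W^u(y)$ contains a plaque $D^u(y',\epsilon)$ with $y'\in B$. By (B), the stable manifolds of the points of $Z\cap D\cap B$ cut this plaque in a set of positive volume. This set lies in the basin of $\mu$. By (A), almost all of the plaque lies in the basin of $\nu$. Hence $\nu=\mu$.

Suppose next that they are the stable manifolds. Then for some $\nu$-typical $y$, the leaf $\Fs(y)$ meets $D$. Holonomy of $\Fs$ therefore maps a neighbourhood of $y$ in $W^u(y)$ into $D$. By (A), almost every point $z$ of this neighbourhood is regular, lies in the basin of $\nu$, and satisfies $W^s(z)=\Fs(z)$. By (B), the basin of $\nu$ has positive volume in $D$, and again $\nu=\mu$.

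The second assertion follows at once from the claim. For the first, take $G=\bigcup_{n\in\mathbb Z}f^n(B)$.
\end{proof}

\subsection{Ergodicity through transitivity}

Let $f$ be non-uniformly Anosov. By Pesin \cite{P77}, $M$ is, modulo zero, a countable union of ergodic components of positive volume. The normalised volume on each of them is an SRB measure. If all powers of $f$ are ergodic, then $f$ is Bernoulli.

\begin{thm}\label{tahzibi}
Let $f$ be a dynamically coherent non-uniformly Anosov diffeomorphism.
\begin{enumerate}
\item Every ergodic component of $m$ coincides, modulo zero, with an open invariant set.
\item $f$ is ergodic if and only if it is transitive.
\item If $f$ is topologically mixing, or if each of $\Fs$ and $\Fu$ has a dense leaf, then $f$ is Bernoulli.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{srb} associates with each component an open invariant set $G$ which contains almost all of it and almost none of any other. There are only countably many components, so $G$ equals the component modulo zero. Open sets representing different components are disjoint. A transitive $f$ therefore has only one component. The converse holds because $m$ has full support.

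Suppose now that each foliation has a dense leaf, and let $G$ represent a component. By symmetry we may assume that $W^u(x)=\Fu(x)$ for almost every $x\in G$. The backward orbit of almost every such $x$ returns infinitely often to a compact subset of $G$. Hence the backward orbit of each point of $W^u(x)$ enters $G$, and by invariance $\Fu(x)\subset G$. These points $x$ are dense in $G$, so $\overline G$ contains every leaf of $\Fu$ that meets $G$. One of these leaves is dense. Thus every component is dense, and $f$ is ergodic.

Both hypotheses of the last assertion pass to the powers of $f$. So all powers are ergodic, and $f$ is Bernoulli.
\end{proof}

\subsection{Exponents of other signs}

Under a stronger form of transitivity, it is enough to know the signs of the exponents on a set of positive volume. We use the criterion of \cite[Theorems A and 1.2]{HHTU}, for a $C^2$ conservative diffeomorphism. Given a hyperbolic periodic point $p$, let $\Lambda^u(p)$ be the set of regular points $x$ such that $W^u(x)$ meets the stable manifold of the orbit of $p$ transversally. Define $\Lambda^s(p)$ symmetrically. If both sets have positive volume, then they coincide modulo zero and form an ergodic component. Every ergodic component of positive volume with non-zero exponents arises in this way.

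\begin{thm}\label{signs}
Let $f$ be $C^2$, conservative and dynamically coherent. Suppose that $\lambda^{cs}\lambda^{cu}\ne0$ almost everywhere, and that $\lambda^{cs}<0<\lambda^{cu}$ on a set of positive volume. If almost every orbit is dense, or if both foliations are minimal, then $f$ is ergodic.
\end{thm}

\begin{proof}
Take an ergodic component on which $\lambda^{cs}<0<\lambda^{cu}$, and a periodic point $p$ associated with it. The transversality conditions force $p$ to have stable dimension $cs$. By domination, its invariant manifolds are tangent to $E^{cs}_p$ and $E^{cu}_p$. So $p$ has a neighbourhood $B$ such that every leaf of $\Fu$ meeting $B$ crosses $W^s(p)$ transversally, and every leaf of $\Fs$ meeting $B$ crosses $W^u(p)$ transversally.

Apply Theorem \ref{main} to the measures in the ergodic decomposition of $m$. For almost every $x$, one of the two leaves through $x$ lies in the corresponding Pesin manifold. Under either hypothesis, some iterate of that leaf meets $B$. Hence almost every $x$ lies in $\Lambda^s(p)\cup\Lambda^u(p)$, which is a single ergodic component.
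\end{proof}

In a partially hyperbolic setting, essential accessibility implies that almost every orbit is dense \cite{BDP}. Theorem \ref{signs} then treats central exponents of mixed sign without center bunching and without blenders.

\subsection{Splittings without foliations}

Let $f$ be $C^2$, not necessarily coherent, and fix a small $\rho>0$. For a typical point $x$ of a compatible measure, consider the radii $r\le\rho$ for which a neighbourhood of $x$ in $W^s(x)$ is the image under $\exp_x$ of the graph of a map
\[
\psi^s_x:\{a\in E^{cs}_x:|a|<r\}\to E^{cu}_x .
\]
Let $R^s(x)$ be their supremum, and define $R^u(x)$ in the same way. These are positive measurable functions.

\begin{thm}\label{general}
If $\rho$ is small enough, depending only on $f$, then for every compatible measure either $R^s\le R^u$ almost everywhere, or $R^u\le R^s$ almost everywhere.
\end{thm}

This is proved in Section \ref{proofgeneral}. It restricts what a counterexample to Conjecture \ref{conj} can look like. Such an example has a component which is not open modulo zero. Points of other components then accumulate on the associated periodic point. By the criterion of \cite{HHTU}, both $R^s$ and $R^u$ are small at these points. If, say, $R^s\le R^u$ on one of those components, then its stable manifolds must shrink as one approaches the edge of an unstable manifold, in the manner of a cusp. We do not know whether a conservative system can behave in this way.

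\section{Proof of the main technical result}\label{proofmain}

In this section $f$ is dynamically coherent, and we assume Proposition \ref{nonlinear}. Statements about $\Fs$ have counterparts for $\Fu$, obtained by inverting $f$.

\subsection{Stable sets inside the leaves}

Put
\[
V^s(x)=\{y\in\Fs(x):\ d^s(f^nx,f^ny)\to0\text{ as }n\to\infty\},
\]
and define $V^u(x)\subset\Fu(x)$ using $f^{-1}$. Both families are invariant. The next lemma is a leafwise form of the stable manifold theorem for dominated measures in \cite{ABC}.

\begin{lem}\label{leafwise}
Let $\mu$ be ergodic with $\lambda^{cs}(\mu)<0$. For $\mu$-almost every $x$, the set $V^s(x)$ is open in $\Fs(x)$, and $\|Df^n|E^{cs}\|$ tends to zero exponentially, uniformly on each compact subset of $V^s(x)$.
\end{lem}

\begin{proof}
Choose $q\geq1$ such that the continuous function $\phi=\frac1q\log\|Df^q|E^{cs}\|$ has negative integral, say $\int\phi\,d\mu=-3c$. Cut an orbit segment into blocks of length $q$ in the $q$ possible ways, and average the resulting inequalities. This gives a constant $C_0$ such that
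\begin{equation}\label{blocks}
\log\|Df^n|E^{cs}_z\|\le C_0+\sum_{k=0}^{n-1}\phi(f^kz)\qquad\text{for all }z\in M,\ n\ge0 .
\end{equation}
Choose $r>0$ such that $|\phi(y)-\phi(z)|\le c$ whenever $d(y,z)\le r$.

Suppose that the averages of $\phi$ along the orbit of $x$ converge to $-3c$, and let $y\in V^s(x)$. The averages along the orbit of $y$ have the same limit. So at $z=y$, the right side of (\ref{blocks}) is at most $C_y-2cn$ for some $C_y\ge0$. We claim that
\[
\|Df^n|E^{cs}_z\|\le e^{C_y-cn}\qquad\text{for all }z\in D^s(y,re^{-C_y}).
\]
This is clear for $n=0$. If it holds for all $k<n$, then $d(f^ky,f^kz)\le r$ for all $k<n$, and (\ref{blocks}) gives it for $n$. The ball is therefore contained in $V^s(x)$. Covering a compact set by finitely many such balls finishes the proof.
\end{proof}

For $x$ as in the lemma, the iterates of a rectifiable path in $V^s(x)$ have exponentially decreasing length. Define
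\[
r^s(x)=\sup\{R:\ D^s(x,R)\subset V^s(x)\}\in(0,\infty],
\]
and define $r^u$ likewise when $\lambda^{cu}>0$. These functions are measurable. Indeed, $D^s(x,R)\subset V^s(x)$ if and only if the maximum of $\|Df^n|E^{cs}\|$ over $D^s(x,R)$ tends to zero, and this maximum is upper semicontinuous in $x$.

To obtain the first alternative of Theorem \ref{main} it suffices to show that $r^s=\infty$ almost everywhere, and similarly for the second.

\subsection{Rectangles and holonomy}

If $y$ and $z$ are close enough, the local $cs$-plaque of $y$ and the local $cu$-plaque of $z$ meet in exactly one point $[y,z]$. This bracket is uniformly continuous. Inside a small plaque, the leaf distance is comparable to the distance in $M$.

A \emph{rectangle} is a continuous map $\Pi:[0,\sigma_0]\times[0,1]\to M$ such that each path $\Pi(\cdot,t)$ lies in a leaf of $\Fu$ and each path $\Pi(\sigma,\cdot)$ lies in a leaf of $\Fs$. Its \emph{sides} are $\Pi(\cdot,0)$ and $\Pi(0,\cdot)$. The image of a rectangle under $f$ is a rectangle.

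A rectangle is determined by its sides. To see this, subdivide the domain by a fine grid. On a cell with lower left corner $(\sigma',t')$ we have
\[
\Pi(\sigma,t)=[\Pi(\sigma,t'),\Pi(\sigma',t)],
\]
and we can proceed by induction on the cells.

\begin{lem}\label{holonomy}
For every $R>0$ there are $\epsilon>0$ and a non-decreasing function $\omega$, with $\omega(t)\to0$ as $t\to0$, such that the following holds. For every $x\in M$ and every $R$-Lipschitz path $\gamma:[0,1]\to\Fs(x)$ starting at $x$, there is a continuous map $h:[0,1]\times D^u(x,\epsilon)\to M$ with
\[
h(0,z)=z,\qquad h(t,x)=\gamma(t),\qquad h(t,z)\in\Fs(z)\cap\Fu(\gamma(t)),
\]
and
\begin{align}
d^u(z,z')&\le\omega\big(d^u(h(t,z),h(t,z'))\big),\label{hol1}\\
d^s(h(t,z),h(t',z))&\le\omega(|t-t'|).\label{hol2}
\end{align}
The same holds with the roles of the two foliations exchanged.
\end{lem}

\begin{proof}
Divide $[0,1]$ into intervals $[t_i,t_{i+1}]$, their number depending only on $R$, on each of which $\gamma$ is much shorter than the scale of the bracket. For $t\in[t_i,t_{i+1}]$, define inductively
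\[
h(t,z)=[h(t_i,z),\gamma(t)].
\]
If $\epsilon$ is small, uniform continuity keeps $h(t,z)$ close to $\gamma(t)$, so all these brackets are defined. Each step is inverted by $h(t_i,z)=[h(t,z),\gamma(t_i)]$. Both inequalities now follow from the uniform continuity of the bracket, applied a bounded number of times.
\end{proof}

\subsection{The effect of an edge}

We now show that a single edge of an unstable manifold forces arbitrarily large balls in the central-stable leaves to contract.

\begin{prop}\label{edge}
Let $y$ be a point at which the conclusion of Lemma \ref{leafwise} holds for $f^{-1}$, and suppose that $V^u(y)\ne\Fu(y)$. Let $R,\eta,\zeta>0$. Then
\[
f^n\big(D^s(f^{-n}y,R)\big)\subset D^s(y,\zeta)
\]
for all sufficiently large $n$ such that $r^u(f^{-n}y)>\eta$.
\end{prop}

\begin{proof}
Since $V^u(y)$ is a proper open subset of its leaf, there is a Lipschitz path $\alpha:[0,1]\to\Fu(y)$ with
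\[
\alpha(0)=y,\qquad \alpha([0,1))\subset V^u(y),\qquad\alpha(1)\notin V^u(y).
\]
We are free to increase $R$ and to decrease $\eta$ and $\zeta$. So we assume that $\alpha$ is $R$-Lipschitz and that $\eta,\zeta\le\epsilon$, where $\epsilon$ and $\omega$ are given by Lemma \ref{holonomy}.

Let $\rho$ and $K$ be as in Proposition \ref{nonlinear}. Choose, in this order, numbers $\eta',\zeta'\in(0,\rho]$, an integer $k\ge1$ and a parameter $\sigma_1<1$ such that
\begin{equation}\label{choices}
\omega(\eta')<\frac\eta2,\qquad\omega(\zeta')<\zeta,\qquad K\omega(1/k)\le\eta',\qquad K\omega(1-\sigma_1)<\frac{\zeta'}k .
\end{equation}

Write $x=f^{-n}y$. The set $\alpha([0,\sigma_1])$ is compact in $V^u(y)$, so for all large $n$ we have $f^{-n}\alpha([0,\sigma_1])\subset D^u(x,\eta/2)$. Fix such an $n$ with $r^u(x)>\eta$. The point $f^{-n}\alpha(1)$ does not belong to $V^u(x)$, and hence it lies outside $D^u(x,\eta)$. Let $\sigma_2\in(\sigma_1,1)$ be the first parameter at which $f^{-n}\alpha$ reaches distance $\eta$ from $x$. Then
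\begin{equation}\label{apart}
d^u\big(f^{-n}\alpha(\sigma_1),f^{-n}\alpha(\sigma_2)\big)\ge\eta/2 .
\end{equation}

Suppose that the asserted inclusion fails. Take a shortest path from $x$ to a point of $D^s(x,R)$ that violates it, and stop when its image under $f^n$ first reaches distance $\zeta$ from $y$. We obtain an $R$-Lipschitz path $\beta:[0,1]\to\Fs(x)$ with
\[
\beta(0)=x,\qquad f^n\beta([0,1])\subset D^s(y,\zeta),\qquad d^s(y,f^n\beta(1))=\zeta .
\]

Let $h$ and $h'$ be the maps that Lemma \ref{holonomy} associates with $\beta$ and $\alpha$. On $[0,\sigma_2]\times[0,1]$ define the rectangles
\[
\Pi(\sigma,t)=h(t,f^{-n}\alpha(\sigma)),\qquad\Pi'(\sigma,t)=h'(\sigma,f^n\beta(t)).
\]
The rectangles $f^n\Pi$ and $\Pi'$ have the same sides. Therefore
\[
f^n\Pi=\Pi'.
\]

For $j=0,\dots,k$, put $w_j=\Pi(\sigma_1,j/k)$ and $w_j'=\Pi(\sigma_2,j/k)$. Using (\ref{choices}), we obtain three estimates:
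\begin{align*}
K\,d^s(w_j,w_{j+1})&\le\eta' &&\text{by (\ref{hol2}) for }h,\\
d^u(w_j,w_j')&>\eta' &&\text{by (\ref{hol1}) for $h$, and (\ref{apart})},\\
K\,d^u(f^nw_j,f^nw_j')&<\zeta'/k &&\text{by (\ref{hol2}) for }h'.
\end{align*}
The first two show that Proposition \ref{nonlinear} applies to the triple $w_j,w_{j+1},w_j'$. Since $\zeta'/k\le\rho$, the third then gives
\[
d^s(f^nw_j,f^nw_{j+1})<\zeta'/k .
\]
Summing over $j$ we find $d^s(f^nw_0,f^nw_k)<\zeta'$. But $f^nw_0=h'(\sigma_1,y)$ and $f^nw_k=h'(\sigma_1,f^n\beta(1))$. So (\ref{hol1}) for $h'$ yields
\[
\zeta=d^s(y,f^n\beta(1))\le\omega(\zeta')<\zeta,
\]
which is absurd.
\end{proof}

\subsection{Completeness of one of the two families}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $f$ by $f^{-1}$ if necessary, we may assume that $\lambda^{cu}(\mu)>0$. The set $\{r^u=\infty\}$ is invariant. If it has full measure, the second alternative holds. Otherwise Proposition \ref{edge} applies to almost every $y$, and we distinguish two cases.

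\emph{Case $\lambda^{cs}(\mu)<0$.} Fix $R,\eta>0$. For almost every $y$ we can choose $\zeta>0$ with $D^s(y,\zeta)\subset V^s(y)$. By Proposition \ref{edge} and the invariance of the family $V^s$, we have $r^s(f^{-n}y)\ge R$ for all large $n$ such that $r^u(f^{-n}y)>\eta$. Thus almost every backward orbit visits the set
\[
\{r^s<R\}\cap\{r^u>\eta\}
\]
only finitely many times. By Poincar\'e recurrence, this set has measure zero. Letting $R\to\infty$ and $\eta\to0$, we conclude that $r^s=\infty$ almost everywhere. This is the first alternative.

\emph{Case $\lambda^{cs}(\mu)>0$.} Here $f$ is $C^2$. At almost every $y$, the tangent space of Pesin's local unstable manifold strictly contains $E^{cu}_y$. This manifold is therefore transverse to the $cs$-plaque of $y$, and meets it near $y$ in a $C^1$ submanifold of positive dimension. A short arc in the intersection joins $y$ to a point $y'\ne y$ of $\Fs(y)$, and the lengths of its backward iterates tend to zero. So $y'\in f^n(D^s(f^{-n}y,1))$ for all large $n$.

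By recurrence, there is $\eta>0$ such that $r^u(f^{-n}y)>\eta$ for infinitely many $n$. Taking $R=1$ and $\zeta<d^s(y,y')$, we contradict Proposition \ref{edge}. Hence this case does not occur.
\end{proof}

\section{Proofs of auxiliary results}\label{proofaux}

\subsection{A geometric estimate}\label{geometric}

No integrability is assumed in this subsection. We call the first factor of $\R^{cs}\times\R^{cu}$ horizontal and the second vertical.

Identify $T_xM$ with $\R^{cs}\times\R^{cu}$ by means of isometries of $E^{cs}_x$ and $E^{cu}_x$. Choose $\rho>0$, independent of $x$, so small that $\exp_x$ is an embedding on the ball of radius $10\rho$ and the following holds. In these coordinates, on that ball, $E^{cs}$ and $E^{cu}$ have slope at most $1/100$ over the horizontal and the vertical factor respectively.

Let $B^{cs}$ and $B^{cu}$ be the closed balls of radius $3\rho$ in the two factors. Let $\psi^s:B^{cs}\to\R^{cu}$ and $\psi^u:B^{cu}\to\R^{cs}$ be $C^1$ maps that vanish at $0$ and have derivative of norm at most $1/100$. We call the embedding
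\[
\varphi:B^{cs}\times B^{cu}\to M,\qquad\varphi(a,u)=\exp_x\big(a+\psi^u(u),\ u+\psi^s(a)\big)
\]
a \emph{box} at $x$. It takes the two axes to the graphs of $\psi^s$ and $\psi^u$. There is $L\ge1$ such that $\|D\varphi^{\pm1}\|\le L$ for all boxes. In the coordinates of any box, $E^{cs}$ and $E^{cu}$ have slope at most $1/10$.

\begin{lem}\label{area}
There is $N\geq 1$ such that the following situation is impossible for $n\ge N$. The maps $\varphi_0$ and $\varphi_1$ are boxes at $x$ and $f^nx$. There are non-zero vectors $a_*\in\R^{cs}$ and $b_*\in\R^{cu}$, and paths $S_0:[0,1]\to\R^{cs}$ and $U_0:[0,1]\to\R^{cu}$, such that
\[
f^n\varphi_0(ta_*,0)=\varphi_1(S_0(t),0),\qquad f^n\varphi_0(0,U_0(t))=\varphi_1(0,tb_*)
\]
for all $t\in[0,1]$. The norms of $a_*$, $b_*$, $S_0(t)$ and $U_0(t)$ are at most $\rho$, and
\begin{equation}\label{steepflat}
|U_0(1)|\ge\tfrac12|a_*|,\qquad|S_0(1)|\ge\tfrac12|b_*| .
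\end{equation}
\end{lem}

\begin{proof}
Consider the compact set
\[
\Gamma=\{(a,u,s,b):\ f^n\varphi_0(a,u)=\varphi_1(s,b)\},
\]
which is the graph of $g=\varphi_1^{-1}f^n\varphi_0$.

\emph{Step 1: mixed coordinates.} Take a point of $\Gamma$ whose four coordinates have norm less than $3\rho$, and let $w=\varphi_0(a,u)$. Write a vertical vector $v=(0,\dot u)$ as $v^{cs}+v^{cu}$ according to the splitting. The bound on the slopes gives $|v^{cs}|\le|v^{cu}|$ and $|v|\le2|v^{cu}|$. By (\ref{dom}),
\[
|Dg\,v^{cs}|\le CL^4\tau^n\,|Dg\,v^{cu}| .
\]
So if $N$ is large, the image $Dg\,v=(\dot s,\dot b)$ satisfies $|\dot s|\le|\dot b|/5$ and $|\dot b|\ge|Dg\,v^{cu}|/2$. In particular $\dot u\mapsto\dot b$ is invertible, and $\Gamma$ is locally the graph of a $C^1$ map
\[
(a,b)\mapsto(u,s)=\big(U(a,b),S(a,b)\big).
\]
The estimates just obtained read
\[
\|\partial_bS\|\le\tfrac15,\qquad\|\partial_bU\|\le4L^2\,\|(Df^n|E^{cu}_w)^{-1}\| .
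\]
The same argument, applied to $g^{-1}$ and horizontal vectors, gives
\[
\|\partial_aU\|\le\tfrac15,\qquad\|\partial_aS\|\le4L^2\,\|Df^n|E^{cs}_w\| .
\]
We have no useful bound for $\partial_bU$ or $\partial_aS$ separately. However, both are estimated at the same point $w$. So by (\ref{dom}), for $N$ large,
\begin{equation}\label{product}
\|\partial_bU\|\cdot\|\partial_aS\|\le\tfrac1{100} .
\end{equation}

\emph{Step 2: continuation.} We claim that the parallelogram $(\sigma,t)\mapsto(ta_*,\sigma b_*)$ lifts to a $C^1$ map
\[
[0,1]^2\ni(\sigma,t)\longmapsto\big(ta_*,\ U(\sigma,t),\ S(\sigma,t),\ \sigma b_*\big)\in\Gamma
\]
with $U(\sigma,0)=U_0(\sigma)$ and $S(\sigma,0)=0$. By hypothesis these values define a lift of the side $t=0$. Suppose that it has been extended to $[0,1]\times[0,T]$. Lifts of paths are unique, so $U(0,t)=0$ and $S(0,t)=S_0(t)$. Integrating $\partial_aU$ in $t$ and $\partial_bS$ in $\sigma$, we get
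\begin{equation}\label{confined}
|U(\sigma,t)-U_0(\sigma)|\le\tfrac15|a_*|,\qquad|S(\sigma,t)-S_0(t)|\le\tfrac15|b_*| .
\end{equation}
Hence the lift stays in the compact part of $\Gamma$ where all four coordinates have norm at most $2\rho$. There the local graphs of Step 1 are defined on balls of a common radius. So $T$ can be increased by a fixed amount, and the claim follows.

\emph{Step 3: area.} Let $e$ and $e'$ be the unit vectors in the directions of $U_0(1)$ and $S_0(1)$. Define $\Psi:[0,1]^2\to\R^2$ by
\[
\Psi(\sigma,t)=\big(\langle U(\sigma,t),e\rangle,\ \langle S(\sigma,t),e'\rangle\big).
\]
The first component vanishes on the side $\sigma=0$. By (\ref{steepflat}) and (\ref{confined}), it is at least $\frac3{10}|a_*|$ on the side $\sigma=1$. Similarly, the second component vanishes on $t=0$ and is at least $\frac3{10}|b_*|$ on $t=1$. By the Poincar\'e--Miranda theorem, the image of $\Psi$ contains the rectangle
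\[
\big[0,\tfrac3{10}|a_*|\big]\times\big[0,\tfrac3{10}|b_*|\big],
\]
whose area is $\frac9{100}|a_*||b_*|$. On the other hand, Step 1 and (\ref{product}) give
\[
|\det D\Psi|\le\big(\|\partial_bU\|\,\|\partial_aS\|+\|\partial_aU\|\,\|\partial_bS\|\big)|a_*||b_*|\le\tfrac5{100}|a_*||b_*| .
\]
So the image has area at most $\frac5{100}|a_*||b_*|$, a contradiction.
\end{proof}

\subsection{Domination for finite displacements}

\begin{proof}[Proof of Proposition \ref{nonlinear}]
Let $\rho$, $L$ and $N$ be as above. Choose $K\ge L^2$ such that $\|Df^{\pm n}\|\le K$ for $0\le n<N$. For these values of $n$,
\[
d^s(f^nw,f^nw^s)\le K\,d^s(w,w^s)\le d^u(w,w^u)\le K\,d^u(f^nw,f^nw^u),
\]
as required.

Now let $n\ge N$, and put
\[
\eta=\min\{\rho,\ d^u(w,w^u)\},\qquad\zeta=\min\{\rho,\ d^s(f^nw,f^nw^s)\}.
\]
Suppose that the conclusion fails. Then
\[
d^s(w,w^s)\le\eta/K,\qquad d^u(f^nw,f^nw^u)<\zeta/K .
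\]
In particular $\zeta>0$. So $w^s\ne w$, and hence $\eta>0$.

The local leaves through any point are graphs of maps $\psi^s$ and $\psi^u$ as in Section \ref{geometric}. Let $\varphi_0$ and $\varphi_1$ be the resulting boxes at $w$ and $f^nw$, whose axes are plaques of the two foliations. Then
\[
w^s=\varphi_0(a',0),\qquad f^nw^u=\varphi_1(0,b'),\qquad\text{with }|a'|\le\eta/L,\quad|b'|\le\zeta/L .
\]

The path $t\mapsto f^n\varphi_0(ta',0)$ lies in $\Fs(f^nw)$. It starts at $f^nw$ and ends at leaf distance at least $\zeta$ from this point. It must therefore leave the disk $\{\varphi_1(s,0):|s|\le\zeta/2L\}$, which is a neighbourhood of $f^nw$ in the leaf and is contained in $D^s(f^nw,\zeta/2)$. Let $t_*$ be the first parameter at which it reaches the boundary of this disk, and put $a_*=t_*a'$. Then
\[
f^n\varphi_0(ta_*,0)=\varphi_1(S_0(t),0),\qquad|S_0(t)|\le|S_0(1)|=\zeta/2L .
\]
In the same way, the path $t\mapsto f^{-n}\varphi_1(0,tb')$ provides $b_*$ with $0<|b_*|\le|b'|$, and a path $U_0$ with
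\[
f^n\varphi_0(0,U_0(t))=\varphi_1(0,tb_*),\qquad|U_0(t)|\le|U_0(1)|=\eta/2L .
\]
Since $|a_*|\le\eta/L$ and $|b_*|\le\zeta/L$, the inequalities (\ref{steepflat}) hold. This contradicts Lemma \ref{area}.
\end{proof}

\subsection{The case without foliations}\label{proofgeneral}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\rho$ and $N$ be as in Section \ref{geometric}, and suppose that both alternatives fail. By ergodicity there are a typical point $x$ and an integer $n\ge N$ such that, with $y=f^nx$,
\[
R^s(x)<R^u(x),\qquad R^u(y)<R^s(y).
\]
In particular $R^s(x)<\rho$ and $R^u(y)<\rho$.

Consider the paths
\[
t\mapsto\exp_x\big(ta',\psi^s_x(ta')\big),\qquad0\le t<1,\quad|a'|=R^s(x).
\]
They lie in $W^s(x)$ and have finite length. If all of them converged in the manifold $W^s(x)$, then $\psi^s_x$ would extend to a larger ball. So one of them leaves every compact subset of $W^s(x)$, and its image under $f^n$ leaves every compact subset of $W^s(y)$.

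Let $t_*<1$ be the first parameter at which this image reaches the boundary of the graph of $\psi^s_y$ over the ball of radius $R^s(y)/2$. Put $a_*=t_*a'$. For $t\in[0,1]$, let $S_0(t)$ be the horizontal coordinate, in the exponential chart at $y$, of the image of the point with parameter $tt_*$. Thus
\[
|a_*|<R^s(x),\qquad|S_0(t)|\le|S_0(1)|=R^s(y)/2 .
\]
Symmetrically, we obtain $b_*$ and $U_0$ with
\[
|b_*|<R^u(y),\qquad|U_0(t)|\le|U_0(1)|=R^u(x)/2 .
\]

These paths involve only compact sub-balls of the domains of the four maps $\psi^s_x$, $\psi^u_x$, $\psi^s_y$ and $\psi^u_y$. Precompose each map with a $1$-Lipschitz $C^1$ map of the whole space into its domain which is the identity on the relevant sub-ball. The resulting maps have derivative of norm at most $1/100$, so they define boxes at $x$ and $y$ whose axes contain our paths. Finally,
\[
|U_0(1)|>\tfrac12R^s(x)>\tfrac12|a_*|,\qquad|S_0(1)|>\tfrac12R^u(y)>\tfrac12|b_*| ,
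\]
which contradicts Lemma \ref{area}.
\end{proof}

\end{document}
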